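\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}

\title{Twin peaks and even cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burdzy and Pal on random labelings of a regular tree conditioned to have two local maxima. Cutting the path between the maxima at every second edge gives an exact formula for the distribution of their positions. All four parts of the theorem follow by estimating the terms of this formula. The argument also sharpens the tail bounds and weakens the assumption $d\geq 10$ in the first part to $d\geq 3$.
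\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Burdzy and Pal \cite{BP} asked where the peaks (local maxima) of a random labeling of a graph lie, given that there are exactly two of them. Their main result on this question, \cite[Thm.~7.2]{BP}, concerns the $(d+1)$-regular tree of depth $k$. Informally, it says that (a) in the most likely configuration the higher peak is at the root, (b) some peak is near the root with high probability, (c) if the higher peak is at the root then the other one is roughly uniform, and (d) the distance between the peaks is close to $k$.

We will prove this theorem in a simpler way. The lowest vertex on the path between two peaks meets two edges of that path, and removing either one leaves two trees with one peak each. If we number the edges starting from the lower peak and remove only even-numbered edges, then every labeling is counted exactly once. The probability of any pair of peak positions thus becomes a sum of explicit products, which can be compared term by term.

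The proof in \cite{BP} works with overlapping events. It needs a total probability inequality for such events, separate arguments for several special positions of the peaks, and a further computation for (c). Here one identity and one lemma serve all four parts. Part (a) comes out for all $d\geq3$, which confirms the belief expressed in \cite{BP} that the assumption $d\geq 10$ can be relaxed.

Several ingredients are known. The hook length formula \eqref{hook} is due to Knuth \cite[Sect.~5.1.4]{K}, and its consequence \eqref{ratio} appears in \cite[Prop.~1]{SZ} and in \cite{BP}. From \cite{BP} we also take the ideas of cutting next to the lowest vertex (Lemma 6.4 there), of iterating \eqref{ratio} along a path, and of normalizing by the probability of a single peak at the root. Deleting an edge in order to merge its two orientations is a standard way to count linear extensions; see \cite[Sect.~3.1]{GGMM}, where it leads to signed sums and determinants. What we add is the parity rule and the resulting uniform treatment of (a)--(d). Everything we use is proved below. Related articles are \cite{DL}, which gives an algorithm listing the labelings with a given peak set, and \cite{BP2}, which studies a continuum version of the problem. We know of no earlier proof of the theorem other than the original one.

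Section \ref{prel} fixes notation and recalls the hook length formula. The identity for two peaks, valid on every tree, is in Section \ref{tree}, and the main theorem is in Section \ref{regtrees}. Section \ref{grids}, which is not needed for the main theorem, shortens the proofs of the other two theorems of \cite{BP}.

\section{Preliminaries}\label{prel}

We identify a graph with its vertex set and write $[N]=\{1,\dots,N\}$. A labeling of a graph $\calG$ with $N$ vertices is a bijection $L:\calG\to[N]$. A peak is a vertex with no neighbor of larger label. Let $\P$ be the uniform distribution on labelings, let $\calN_j$ be the event that there are exactly $j$ peaks, and let $\P_j=\P(\,\cdot\mid\calN_j)$. On $\calN_2$, the higher peak is called $K_1$ and the lower one $K_2$.

We will use two elementary facts.

(i) From every vertex some path with increasing labels leads to a peak. In particular, on a tree, $x$ is the only peak if and only if the labels decrease along every path starting at $x$.

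(ii) If the vertices are partitioned into fixed blocks then, under $\P$, the relative orders of the labels within the blocks are uniform, independent of one another, and independent of the sets of labels that the blocks receive.

For a tree $T$ and $x\in T$, let $w_T(x)$ be the probability that $x$ is the only peak of a uniform labeling of $T$. Let $\n^T_x(v)$ be the number of descendants of $v$, including $v$, when $T$ is rooted at $x$. Then
\begin{align}\label{hook}
w_T(x)=\prod_{v\in T}\frac1{\n^T_x(v)}.
\end{align}
Indeed, $x$ receives the largest label with probability $1/|T|$, and (i) and (ii) allow us to apply induction to the components of $T\setminus\{x\}$. Moving the root from $x$ to a neighbor $v$ changes only the factors at $x$ and $v$, so
\begin{align}\label{ratio}
\frac{w_T(v)}{w_T(x)}=\frac{\n^T_x(v)}{|T|-\n^T_x(v)}.
\end{align}

\section{Labelings of trees with two peaks}\label{tree}

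Let $\calG$ be a tree with $N$ vertices and put
\begin{align*}
p(x,y)=\P(\calN_2\cap\{K_1=x,\ K_2=y\}).
\end{align*}
This vanishes unless $\dist(x,y)\geq2$, which we now assume. Let $y=z_0,z_1,\dots,z_\ell=x$ be the path from $y$ to $x$. For $i\in[\ell]$, removing the edge $z_{i-1}z_i$ splits $\calG$ into trees $X_i\ni x$ and $Y_i\ni y$. Let $A_i$ be the event that $x$ is the only peak of $L$ restricted to $X_i$, that $y$ is the only peak of $L$ restricted to $Y_i$, and that the label $N$ lies in $X_i$.

\begin{proposition}\label{cuts}
The event $\calN_2\cap\{K_1=x,\ K_2=y\}$ is the disjoint union of the events $A_i$ with $i$ even. Consequently,
\begin{align}\label{even}
p(x,y)=\sum_{i\in[\ell],\ i\text{ even}}\frac{|X_i|}{N}\,w_{X_i}(x)\,w_{Y_i}(y).
\end{align}
\end{proposition}

\begin{proof}
Suppose that $A_i$ holds with $i$ even. Then $L$ has no peaks other than $x$ and $y$. The vertex $x$ has label $N$, and $y$ is a peak because $i\geq2$ puts all its neighbors in $Y_i$. Moreover, the lowest vertex of the path is $z_{i-1}$ or $z_i$, so these events are disjoint for distinct even $i$.

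Conversely, suppose that the peaks are $x$ and $y$, with $L(x)=N$. Let $z_j$ be the lowest vertex of the path, so that $0<j<\ell$. By (i), an increasing path leads from every vertex to $x$ or to $y$. Hence the labels increase toward the path along every edge outside it. They also increase from $z_j$ to $x$ and from $z_j$ to $y$, because an increasing path from another $z_i$ cannot pass through $z_j$. Thus $A_j$ and $A_{j+1}$ both hold, and one of $j$, $j+1$ is even.

Formula \eqref{even} now follows from (ii).
\end{proof}

\section{Two peaks on regular trees}\label{regtrees}

\begin{definition}
The $(d+1)$-regular tree of depth $k$ is the ball of radius $k$ around a vertex $v_*$, the root, in the infinite tree with all degrees equal to $d+1$. The depth of a vertex $x$ is $h(x)=\dist(x,v_*)$.
\end{definition}

\begin{theorem}\label{main}
Let $\calG$ be the $(d+1)$-regular tree of depth $k$, where $d\geq3$ and $k\geq2$.

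(a) Every pair $(x,y)$ maximizing $\P_2(K_1=x,K_2=y)$ has $x=v_*$.

(b) For all $m\geq1$,
\begin{align*}
\P_2\Big(\min_{i=1,2}h(K_i)\geq m\Big)\leq 48\,d^{\,1-m(m-1)/2}.
\end{align*}

(c) For all vertices $y_1,y_2$ of depth at least $2$,
\begin{align*}
\P_2(K_1=v_*,K_2=y_1)\geq\tfrac16\,\P_2(K_1=v_*,K_2=y_2).
\end{align*}

(d) There is a constant $c$, depending only on $d$, such that for all $n\geq0$,
\begin{align*}
\P_2\big(|\dist(K_1,K_2)-k|\geq n\big)\leq c\,d^{-n}.
\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Thm.~7.2]{BP}. There, (a) is stated for $d\geq10$ and (c) with a constant depending on $d$. Part (b) is stated with the bound $8(d-1)^{-m/2}$ for $m\geq\sqrt{8k}$. In that range $m\geq4$, so our bound is at most $48d^{-3-m/2}\leq 2d^{-m/2}$. Part (d) is stated for $n\geq2\sqrt{8k}$ with the larger bounds
\[
8(d-1)^{-n/4}+c\,d^{-n/2}\leq c'd^{-\sqrt k/64}.
\]
This last inequality holds with $c'=8+c$ because $d-1\geq\sqrt d$.
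\end{remark}

Let $S_u$ be the tree of descendants of $u$, including $u$, and let $R_u=\calG\setminus S_u$. Every edge joins some $u\neq v_*$ to its parent, and its removal leaves $R_u$ and $S_u$. Sorting the terms of \eqref{even} according to which of these contains $y$, we get $p(x,y)=\Sigma_1+\Sigma_2$, where
\begin{equation}\label{split}
\begin{aligned}
\Sigma_1&=\sum_{\substack{u:\ x\in R_u,\ y\in S_u\\ \dist(u,y)\text{ odd}}}\frac{|R_u|}N\,w_{R_u}(x)\,w_{S_u}(y),\\
\Sigma_2&=\sum_{\substack{u:\ y\in R_u,\ x\in S_u\\ \dist(u,y)\text{ even}}}\frac{|S_u|}N\,w_{R_u}(y)\,w_{S_u}(x).
\end{aligned}
\end{equation}
We will estimate the terms using
\begin{align*}
W=w_\calG(v_*),\qquad \varphi_0=1,\qquad\varphi_j=\prod_{i=1}^j\frac1{d^i-1}.
\end{align*}
Since $d\geq3$,
\begin{align}\label{half}
\prod_{i\geq1}(1-d^{-i})\geq1-\sum_{i\geq1}d^{-i}\geq\frac12.
\end{align}
Hence $d^j\varphi_j\leq2d^{-j(j-1)/2}$, and comparison with a geometric series gives
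\begin{align}\label{tail}
\sum_{j\geq m}d^j\varphi_j\leq3\,d^{-m(m-1)/2},\qquad m\geq1.
\end{align}

\begin{lemma}\label{est}
If $u\neq v_*$, $x\in R_u$ and $y\in S_u$ then
\begin{align}
w_{R_u}(x)&\leq\varphi_{h(x)}\,w_{R_u}(v_*),\label{move}\\
w_{R_u}(x)\,w_{S_u}(y)&\leq2W\varphi_{h(x)}\,\varphi_{\dist(u,y)}.\label{upper}
\end{align}
Moreover, for every $y$ with $h(y)\geq2$,
\begin{align}\label{lower}
p(v_*,y)\geq W/d.
\end{align}
\end{lemma}

\begin{proof}
Let $(T,r)$ be either $(R_u,v_*)$ or $(S_u,u)$, and let $v\in T$ be at distance $j\geq1$ from $r$. Then $T$ contains $d^j$ disjoint trees $S_{v'}$ with $h(v')=h(v)$; for $T=R_u$, take those in the $d$ branches of the root that avoid $u$. So $|T|\geq d^j\n^T_r(v)$. By \eqref{ratio}, the step to $v$ from its parent multiplies $w_T$ by at most $1/(d^j-1)$. This proves \eqref{move}, and also $w_{S_u}(y)\leq\varphi_{\dist(u,y)}w_{S_u}(u)$.

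When $S_u$ is detached, each proper ancestor of $u$ loses $|S_u|$ descendants, and no other vertex loses any. By \eqref{hook},
\begin{align}\label{detach}
w_{R_u}(v_*)\,w_{S_u}(u)=W\prod_{v}\Big(1-\frac{|S_u|}{|S_v|}\Big)^{-1},
\end{align}
where $v$ runs over the proper ancestors of $u$. Since $|S_u|/|S_v|\leq d^{-\dist(u,v)}$, the product is at most $2$ by \eqref{half}. This proves \eqref{upper}.

The product in \eqref{detach} is at least $N/|R_u|$, its factor at $v=v_*$. Keeping only the term of $\Sigma_1$ in which $u$ is the parent of $y$, and using \eqref{ratio} and $|S_u|=1+d|S_y|$, we obtain
\[
p(v_*,y)\geq W\,\frac{w_{S_u}(y)}{w_{S_u}(u)}=W\,\frac{|S_y|}{|S_u|-|S_y|}\geq\frac Wd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $M=\max_y p(v_*,y)$, so that $M\geq W/d$ by \eqref{lower}. Fix $x\neq v_*$ and $y$ with $\dist(x,y)\geq2$. We will show that $p(x,y)<M$.

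If $h(y)\leq1$ then the sum $\Sigma_1$ is empty. Otherwise, every $u$ occurring in $\Sigma_1$ also occurs in the formula for $p(v_*,y)$, so \eqref{move} gives $\Sigma_1\leq\varphi_1\,p(v_*,y)\leq M/2$.

The vertices $u$ occurring in $\Sigma_2$ lie on the path from $v_*$ to $x$. Their depths are distinct, positive, and of the same parity as $h(y)$. Since $|S_u|/N\leq d^{1-h(u)}/(d+1)$, the sum of $|S_u|/N$ over these vertices is at most $(1+d^{-2}+d^{-4}+\cdots)/(d+1)$. If $y=v_*$ then the depths are even, and this bound improves by the factor $1/d<\varphi_1$. Thus, with $j=\max(h(y),1)$, \eqref{upper} yields
\begin{align*}
\Sigma_2\leq\frac{2d^2}{(d+1)(d^2-1)}\,W\varphi_j<\frac{d-1}{d}\,W\varphi_j\leq(d-1)\varphi_j\,M.
\end{align*}
The strict inequality is $2d^3<(d^2-1)^2$, which holds for $d\geq3$. If $h(y)\leq1$, we get $p(x,y)=\Sigma_2<M$. If $h(y)\geq2$, we get $p(x,y)<M/2+M/(d^2-1)<M$.

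\medskip
(b) Proposition \ref{cuts} assigns an edge to every labeling in $\calN_2$. Let $U$ be the deeper endpoint of this edge, and let $K'\in R_U$ and $K''\in S_U$ be the two peaks. By (ii) and \eqref{upper},
\begin{align*}
\P(\calN_2\cap\{U=u,\ K'=x,\ K''=y\})\leq w_{R_u}(x)\,w_{S_u}(y)\leq2W\varphi_{h(x)}\,\varphi_{\dist(u,y)}.
\end{align*}
We sum this bound over $y$, $x$ and $u$. By \eqref{tail}, $\sum_{y\in S_u}\varphi_{\dist(u,y)}\leq1+3=4$. At most $\frac43d^j$ vertices $x$ have depth $j$. If $\Lambda=(d+1)d^{k-1}$ is the number of leaves and $r$ is any real number, then at most $\frac32\Lambda d^{-r}$ vertices $u\neq v_*$ have $h(u)\leq k-r$. On the other hand, summing \eqref{lower} over the leaves gives $\P(\calN_2)\geq\Lambda W/d$. Therefore,
\begin{align}\label{joint}
\P_2\big(h(K')=j,\ h(U)\leq k-r\big)\leq16\,d^{1-r}\,d^j\varphi_j.
\end{align}
To obtain (b), take $r=0$, sum over $j\geq m$, and use \eqref{tail}.

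\medskip
(c) For $x=v_*$ the sum $\Sigma_2$ is empty. So, if $h(y)\geq2$, then \eqref{lower}, \eqref{upper} and \eqref{tail} give
\begin{align*}
\frac Wd\leq p(v_*,y)\leq2W\sum_{j\geq1}\varphi_j\leq\frac{2W}d\sum_{j\geq1}d^j\varphi_j\leq\frac{6W}d.
\end{align*}

\medskip
(d) Since $h(U)\leq h(K'')\leq k$, the triangle inequality gives
\begin{align*}
|\dist(K_1,K_2)-k|\leq h(K')+k-h(U).
\end{align*}
Take $r=n-j$ in \eqref{joint} and sum over $j\geq0$. This proves (d) with $c=16d\sum_{j\geq0}d^{2j}\varphi_j<\infty$.
\end{proof}

\section{Squares and ladders}\label{grids}

The other two theorems of \cite{BP} concern a single peak on a grid. As in that paper, we bound the probability of a single peak from below by means of a skeleton. The calculation becomes short once we note that a labeling with a single peak on a spanning tree has the same single peak on the whole graph, so that \eqref{hook} applies.

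Let $C_k$ be the set of vertices with labels at least $N-k$, and let $\partial C_k$ be the set of vertices outside $C_k$ having a neighbor in $C_k$.

\begin{theorem}[{\cite[Thm.~4.2]{BP}}]
On the grid $[n]\times[n]$, let $f=(\log n)^{-1/2}\log\log n$, and let $F$ be the event that $|\partial C_k|\leq n^{2-f}$ for at least $fn^2$ values of $k\in[n^2]$. Then $\P_1(F)\leq\exp(-\frac12n^2(\log\log n)^2)$ for large $n$.
\end{theorem}

\begin{proof}
Let $N=n^2$ and $\ell=\lceil\log n\rceil$. Take the first column and the rows $1,\ell+1,2\ell+1,\dots$ as a skeleton, and join every other vertex to its neighbor in the preceding row. Root this spanning tree at $(1,1)$. The skeleton has at most $2n+N/\ell$ vertices, and a vertex outside it has fewer than $\ell$ descendants. By \eqref{hook},
\begin{align*}
\P(\calN_1)\geq N^{-2n-N/\ell}\,\ell^{-N}=\exp(-O(N\log\log n)).
\end{align*}
Now place the labels in decreasing order, the first at a uniform vertex and each later one uniformly on the boundary of the labeled set (the Eden model). A given labeling in $F\cap\calN_1$ is produced with probability $N^{-1}\prod_{k=0}^{N-2}|\partial C_k|^{-1}\geq N^{-N}n^{f(fN-2)}$. These probabilities sum to at most $1$, and $N!\geq(N/e)^N$, so
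\begin{align*}
\P(F\cap\calN_1)\leq e^Nn^{-f(fN-2)}=\exp\big(-N(\log\log n)^2+O(N)\big).
\end{align*}
It remains to divide this bound by the previous one.
\end{proof}

The next statement contains \cite[Thm.~5.1]{BP}, which gives the same bound for one selected decreasing path.

\begin{theorem}
Fix $m\geq3$ and condition a uniform labeling of the grid $[n]\times[m]$ on having its only peak at $(1,1)$. For large $n$, the probability that some path from $(1,1)$ with decreasing labels has at least $n(1+\log\log n/\log n)$ vertices is at most $\exp(-\frac12n\log\log n)$.
\end{theorem}

\begin{proof}
Apply \eqref{hook} to the comb with spine $[n]\times\{1\}$ and teeth $\{i\}\times[m]$. It shows that the conditioning event has probability at least $1/(n!\,(m!)^n)$. Let $j=\lceil n(1+\log\log n/\log n)\rceil$. At most $3^j$ self-avoiding paths with $j$ vertices start at $(1,1)$, and under $\P$ each is decreasing with probability $1/j!$. Hence the conditional probability is at most
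\[
3^j(m!)^n\,n!/j!\leq3^j(m!)^n\,n^{-(j-n)}\leq\exp(-n\log\log n+O(n)).\qedhere
\]
\end{proof}

\end{document}
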